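\documentclass[prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Probing Leptoquark and Heavy Neutrino beyond the Kinematic Limit of LHeC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projections for the $\tilde R_2$ leptoquark coupled to a heavy neutrino $N$ at $ep$ colliders have so far stopped below the c.m.\ energy. We show that production of $N$ by off-shell leptoquark exchange on valence quarks carries the $5\sigma$ reach above it. Two final states have backgrounds that are small and can be obtained analytically. For $\mu^-+$jets, the background requires two soft leptons. For $e^+W^-j$, it is suppressed by a helicity zero which the signal does not have. Take 150 GeV leptons, 7 TeV protons, $100\,{\rm fb}^{-1}$, couplings $Y=0.3$, $Z=1$ and $M_N=150$ GeV. The reach is then 2.3 TeV with an electron beam if $N$ mixes with $\nu_\mu$, and 2.6 TeV with a positron beam if it mixes with $\nu_e$. The earlier reach at this energy was 1.4 TeV. The best published reach rises from 1.2 to 1.7 TeV at the 60 GeV LHeC, and from 3.0 to 5.0 TeV at FCC-eh. These are leading-order projections with an assumed flat detector efficiency. They remain above the published values for backgrounds ten times larger than calculated.
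\end{abstract}
\maketitle

\section{Introduction}

Neutrino masses require physics beyond the Standard Model (SM), and many unified theories that explain them contain both right handed (RH) neutrinos and leptoquarks (LQs) \cite{BRW,Review}. The scalar $\tilde R_2\sim(3,2,1/6)$ couples quarks to the electron and also to a RH neutrino $N$. At an $ep$ collider such as LHeC \cite{CDR}, it can therefore produce $N$ without any suppression from active-sterile mixing.

Mandal, Mitra and Sinha \cite{MMS} studied this model at $\sqrt s=2.05$ TeV. They found a $5\sigma$ reach of 1.4 TeV with $100\,{\rm fb}^{-1}$ in the lepton-jet final state, and tabulated rates up to 1.7 TeV. Padhan {\it et al.} \cite{Padhan} added positron beams and other energies. Their reach is 1.2 TeV at $\sqrt s=1.30$ TeV, and 2.2--2.3 TeV ($e^-$) or 3.0 TeV ($e^+$) at FCC-eh, where $\sqrt s=3.46$ TeV. Displaced decays of a light $N$ were studied for a 1 TeV LQ in \cite{Cottin}. All these analyses concern LQs lighter than $\sqrt s$.

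In this work we consider heavier LQs. The rate for $ep\to Nj$ then falls only as a power of the LQ mass, and it leaves about ten events at the masses of interest. The reach depends on whether the SM background can be held to a few events. We give two selections for which it can, and derive their backgrounds in closed form.

Several ingredients are known. Off-shell diagrams were included in the simulations of \cite{MMS,Cottin}. Virtual LQ exchange in the $ej$ final state is a standard probe of the electron coupling \cite{BRW,CDR}. Contact production of a Majorana $N$ at LHeC was studied in \cite{Duarte,Zapata}. The latter work finds sensitivity to coefficients of order $0.1\,{\rm TeV}^{-2}$ with all operators switched on together, which does not translate directly into a LQ reach. For $N$ produced through mixing, the muon-trijet signature was analysed in \cite{Antusch} and the fat-jet signature in \cite{Das}. Cuts on inelasticity and on $E-p_z$ come from HERA \cite{HERA}. The new results here are the background formulae (\ref{BI}) and (\ref{BII}) and the reach that follows from them.

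Sections \ref{model} and \ref{constraints} describe the model and its constraints, and Section \ref{production} gives the partonic rates. The cuts are set out in Section \ref{analysis}. We derive the signals and backgrounds in Section \ref{signals}, obtain the reach in Section \ref{reach}, and conclude in Section \ref{conclusions}.

\section{Model}\label{model}

We use the model of \cite{MMS}. The charge $2/3$ component of $\tilde R_2$, of mass $M$, has the interactions
\begin{equation}
\mathcal L=-Y\,\bar d_Re_L\,\tilde R_2^{2/3}+Z\,\bar u_LN_R\,\tilde R_2^{2/3}+{\rm h.c.},
\label{L}
\end{equation}
where $Y\equiv Y_{11}$, $Z\equiv Z_{11}$, and CKM mixing is neglected. As in the inverse seesaw \cite{ISS}, $N$ is treated as a Dirac particle. We fix $M_N=150$ GeV. Our reference point, $Y=0.3$ and $Z=1$, has the couplings of BP2 in \cite{MMS}.

The heavy neutrino decays through its mixing $V_{\ell N}\sim10^{-3}$ with $\nu_\ell$, where $\ell=e$ or $\mu$. With $r_X=M_X^2/M_N^2$, the standard widths \cite{Das} are in the ratio
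\begin{equation}
\Gamma_{\ell W}:\Gamma_{\nu Z}:\Gamma_{\nu H}
=2(1-r_W)^2(1+2r_W):(1-r_Z)^2(1+2r_Z):(1-r_H)^2 .
\end{equation}
This gives ${\rm Br}(N\to\ell W)=0.67$. The total width is $1.3\,|V_{\ell N}|^2$ GeV, so the decay is prompt. Three-body decays through the LQ \cite{Cottin} amount to a few per cent at most, and production through mixing is negligible.

\section{Constraints on Leptoquark Couplings}\label{constraints}

\begin{itemize}
\item LHC pair production excludes $M<1.8$ TeV if the LQ decays only to $ej$ \cite{ATLAS}. At the reference point this branching ratio is $8\%$, and our main results lie above 1.8 TeV in any case.
\item Atomic parity violation requires $|Y|<0.34\,M/{\rm TeV}$ \cite{APV}. This holds at every point used below.
\item The bound from $K_L\to\mu e$ is met by setting $Y_{22}=0$, as in \cite{MMS}. The couplings $Z_{22}$ and $Z_{33}$ enter our rates only through the LQ width. One may therefore take $Z_{ij}\propto\delta_{ij}$, which gives a GIM suppression of meson mixing.
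\item The LHC also probes $Y$ through dileptons \cite{CMS}, and can probe $Z$ through $N$ pair production \cite{HLLHC}. We have not recast these searches. We keep the couplings of \cite{MMS,Padhan} so that the reaches can be compared.
\end{itemize}

\section{Leptoquark Exchange and Heavy Neutrino Decays}\label{production}

Let the proton move along $+z$. We call $(E-p_z)/2E_e$ the {\it fraction} of a particle. The fractions of all outgoing particles add up to one. In $eq\to Nq'$, let $y$ be the fraction of the quark and $w=1-y$ that of $N$. Let $\hat s=xs$, and define
\begin{equation}
\tau=2p_e\cdot p_{q'}=w\hat s-M_N^2 ,\qquad\text{so that}\qquad p_T^2=y\,\tau .
\end{equation}

The amplitudes from (\ref{L}) are products of two scalar bilinears. Their spin sums are $|YZ|^2\,\tau(\tau+M_N^2)/(M^2+\tau)^2$ for $t$-channel exchange and $|YZ|^2\,\hat s(\hat s-M_N^2)/(M^2-\hat s)^2$ for $s$-channel exchange. The colour average is one. For unpolarised beams $d\hat\sigma/dy=\sum|\mathcal M|^2/(64\pi\hat s)$, and hence
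\begin{align}
e^-u\to Nd:&\qquad \frac{d\hat\sigma}{dy}=\frac{|YZ|^2}{64\pi}\,\frac{w\,\tau}{(M^2+\tau)^2},\label{tch}\\
e^-\bar d\to N\bar u,\quad e^+d\to\bar Nu:&\qquad \frac{d\hat\sigma}{dy}=\frac{|YZ|^2}{64\pi}\,\frac{\hat s-M_N^2}{(M^2-\hat s)^2}.\label{sch}
\end{align}
The LQ width changes our rates by about a per cent at most and is dropped. The quark chirality flips, so there is no interference with the SM.

In $N\to\ell W$, let the lepton have fraction $\xi w$. Then $\xi=(1-r_W)v$, where $v\in[0,1]$ is linear in the cosine of the decay angle. For any polarisation of $N$, the density of $v$ is $1+\kappa(1-2v)$ with $|\kappa|\le(1-2r_W)/(1+2r_W)=0.27$. The cut $\xi>0.1$ means $v>v_0=0.140$, and its acceptance obeys
\begin{equation}
A\ge1-1.27\,v_0+0.27\,v_0^2=0.827 .
\label{acc}
\end{equation}

\section{Collider Analysis}\label{analysis}

We use hadronic $W$ decays, so the signal is fully visible and $\hat s$ is the squared invariant mass of the hard final state. Let $j$ be the jet recoiling against the lepton, and $y$ its fraction. The basic cuts are:
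\begin{enumerate}
\item One isolated charged lepton with $\xi>0.1$, and no other electron or muon with $p_T>k_0=5$ GeV.
\item $x>0.2$.
\item $\slashed E_T<E_0$, with $E_0=40$ GeV at LHeC and 70 GeV at FCC-eh.
\end{enumerate}
A typical selected event at $\sqrt s=2.05$ TeV has $p_T^j\approx500$ GeV.

No event simulation is used. We {\it assume} a flat efficiency $\epsilon=0.7$, common to signal and background. It stands for lepton identification and isolation, jet tagging, resolution and photon radiation. With (\ref{acc}) and ${\rm Br}(W\to jj)=0.674$, the signal count for luminosity $\mathcal L$ is
\begin{equation}
S=0.67\times0.674\times0.827\,\epsilon\,\mathcal L\,\sigma=0.261\,\mathcal L\,\sigma ,
\label{S}
\end{equation}
where $\sigma$ is the $Nj$ cross-section within the cuts on $x$ and $y$.

For $x>0.2$ and a scale of 500 GeV we use the parton densities
\begin{equation}
u_v=8.6(1-x)^{5.7},\qquad d_v=5(1-x)^7,\qquad \bar d=0.21(1-x)^9/x .
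\label{pdf}
\end{equation}
The valence forms are fixed by the fit of \cite{BBG}. At 2 GeV it gives $(\int x^2q\,dx,\int x^3q\,dx)=(0.0871,0.0333)$ for $u_v$ and $(0.0315,0.0105)$ for $d_v$. At leading order these two moments scale as $\alpha_s^{2\gamma/\beta_0}$, with $\gamma=25/9$ and $157/45$ and $\beta_0=11-2n_f/3$. For $\alpha_s=0.30,\,0.216,\,0.094$ at $2,\,4.75,\,500$ GeV, they are multiplied by $0.440$ and $0.356$. Eq.~(\ref{pdf}) reproduces the four evolved moments within $2\%$.

The sea is normalised to the resonant cross-section $\pi Y^2\bar d(M^2/s)/4s$. For $M=1.1$ TeV and $Y=0.3$, Eq.~(\ref{pdf}) gives 224 fb, against 221 fb in \cite{MMS}. The integrals we need are listed in Table \ref{moments}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$q$ & $k=-1$ & $k=0$ & $k=1$ & $k=2$\\\hline
$u_v$ & 1.020 & 0.2878 & 0.08747 & 0.02897\\
$d_v$ & 0.386 & 0.1049 & 0.03029 & 0.00941\\
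$\bar d$ & 0.0347 & 0.00867 & 0.002255 & 0.000615\\\hline
\end{tabular}
\caption{The integrals $\int_{0.2}^1x^kq(x)\,dx$ for the densities (\ref{pdf}).}
\label{moments}
\end{table}

For the signal we keep only $u_v$, $\bar d$ and $d=d_v+\bar d$. For the background we take the total up-type sea and the total down-type sea each to be $1.5\,\bar d$. The $k=-1$ integrals for up-type and down-type quarks and antiquarks are then
\begin{equation}
U=1.072,\qquad D=0.438,\qquad\bar U=\bar D=0.052 .
\end{equation}
We use $g^2=0.426$, $g'^2=0.128$, $s_W^2=0.231$ and $1\,{\rm TeV}^{-2}=3.894\times10^5$ fb. Backgrounds are expressed in units of
\begin{equation}
\sigma_0=\frac{g^4}{64\pi s}=83.8\ {\rm fb}\times\frac{4.2\,{\rm TeV}^2}{s}.
\end{equation}

At these momentum transfers the SM amplitude for $eq\to eq$ has modulus $2|G|/y$ for equal helicities and $2|G|w/y$ for opposite ones. Here $G=g^2T_3^eT_3^q+g'^2\mathcal Y_e\mathcal Y_q$, with $\mathcal Y$ the hypercharge. For the chiralities $(e,q)=(LL,LR,RL,RR)$,
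\begin{equation}
\frac{2|G|}{g^2}=(0.55,\,0.20,\,0.10,\,0.40)\ \text{ for }u,\qquad
(0.45,\,0.10,\,0.10,\,0.20)\ \text{ for }d .
\label{G}
\end{equation}

\section{Signals and Background}\label{signals}

\subsection{Signal I: $e^-p\to\mu^-+{\rm jets}$}

Here $N$ mixes with $\nu_\mu$. In addition to the basic cuts we demand
\begin{equation}
0.1<y<0.8,\qquad\sum_{\rm visible}(E-p_z)>(1-\delta)\,2E_e,\qquad\delta=0.05 .
\label{cutI}
\end{equation}
These cuts are generic in the sense of \cite{MMS}: they use neither $M$ nor $M_N$.

\subsubsection{Signal}

The squared propagators in (\ref{tch}) and (\ref{sch}) are convex in $\tau$ and in $\hat s<M^2$. By Jensen's inequality, evaluating each at the mean value of its argument gives a lower bound. The mean is taken with the rest of the integrand as weight. Over $0.2<w<0.9$, the integrals of $w$, $w^2$ and $w^3$ are $0.385$, $0.2403$ and $0.1636$. Table \ref{moments} then gives $\langle\tau\rangle<0.226\,s$ for $u_v$ and $\langle x\rangle>0.272$ for $\bar d$. With $\rho=M_N^2/s$,
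\begin{equation}
\sigma_{\rm I}\ge\frac{|YZ|^2s}{64\pi}\left[\frac{0.02102-0.1108\rho}{(M^2+0.226\,s)^2}
+\frac{0.7\,(0.002255-0.00867\rho)}{(M^2-0.272\,s)^2}\right].
\label{SI}
\end{equation}
This also holds for $M$ slightly below $\sqrt s$. In that case one drops $x>0.6$ from the $\bar d$ term, which changes its coefficients by about $0.1\%$.

\subsubsection{Background}

The SM conserves electron and muon number. A background event must therefore contain an unseen $e^-$ or $\nu_e$, of fraction $a$, and an unseen $\bar\nu_\mu$ or $\mu^+$, of fraction $b$. The cut (\ref{cutI}) forces $a+b<\delta$. The main processes are
\[
e^-q\to\nu_eW^-q,\qquad e^-q\to e^-W^-q',\qquad\text{with }W^-\to\mu^-\bar\nu_\mu .
\]
We bound them at tree level and at leading power in $\delta/w$, $E_0/p_T$ and $M_W^2/p_T^2$. In this subsection $w$ is the fraction of the $W^-$ and $\mathbf P_T$ its transverse momentum.

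{\it $W$ decay.} Put $z=b/w$. For $W^-$ helicity $-1$, $0$ and $+1$, the density of $z$ is $3(1-z)^2$, $6z(1-z)$ and $3z^2$. Only helicity $-1$ contributes at leading power. The probability of a decay passing (\ref{cutI}) is at most
\begin{equation}
3B_\mu\,(\delta-a)/w,\qquad B_\mu={\rm Br}(W\to\mu\nu)=0.108 .
\label{decay}
\end{equation}

{\it Soft $\nu_e$.} At leading power the soft neutrino, of momentum $k$, attaches to an external leg. There are two possibilities. The incoming $e_L^-$ turns into a $W^-$, which scatters with amplitude $\mathcal M_W=\mathcal M(W^-q\to W^-q)$. Or the electron first scatters with amplitude $\mathcal M_e=\mathcal M(e_Lq\to e_Lq)$ and then turns into the $W^-$. For a hard leg of momentum $l$ and helicity $-1$, the squared vertex is $\frac{g^2}{2}|\bar u(k)\slashed\varepsilon^*u(l)|^2=g^2\,2k\cdot l$. Hence
\begin{equation}
|\mathcal M|\le\frac{g\sqrt{s_1}}{s_1+M_W^2}|\mathcal M_W|+\frac{g\sqrt{s_2}}{s_2+M_W^2}|\mathcal M_e|,
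\qquad s_1=\frac{\mathbf k_T^2}{a},\quad s_2=\frac wa\Big|\mathbf k_T-\frac aw\mathbf P_T\Big|^2 .
\label{soft}
\end{equation}

The neutrino phase space is $da\,d^2k_T/(16\pi^3a)$. For a fixed $\bar\nu_\mu$ momentum, the $\slashed E_T$ cut confines $\mathbf k_T$ to some disc of radius $E_0$. Now $k_T^2/(k_T^2+c)^2\le1/(k_T^2+2c)$ for $c>0$. The right side decreases with $k_T$, so its integral is largest when the disc is centred. Therefore
\begin{equation}
\int_{\rm disc}\frac{d^2k_T}{16\pi^3a}\,\frac{g^2s_1}{(s_1+M_W^2)^2}
\le F(a)\equiv\frac{g^2}{16\pi^2}\ln\Big(1+\frac{E_0^2}{2aM_W^2}\Big).
\end{equation}
After a shift of $\mathbf k_T$, the same integral with $s_2$ is at most $F(a/w)/w\le F(a)/w$. By Minkowski's inequality the integral of $|\mathcal M|^2$, interference included, is at most
\begin{equation}
F(a)\,\big(|\mathcal M_W|+|\mathcal M_e|/\sqrt w\,\big)^2 .
\label{mink}
\end{equation}

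It remains to integrate over $a$ with the weight $\delta-a$ from (\ref{decay}). Under this weight $\langle a\rangle=\delta/3$ and $\langle\ln(\delta/a)\rangle=3/2$. Writing $\ln(1+c/a)=\ln(a+c)-\ln a$ and using the concavity of the first term,
\begin{equation}
\int_0^\delta da\,(\delta-a)F(a)\le\frac{\delta^2}{2}\,\frac{g^2\Lambda}{16\pi^2},
\qquad\Lambda=\frac32+\ln\Big(\frac13+\frac{E_0^2}{2\delta M_W^2}\Big).
\label{Lambda}
\end{equation}

{\it Hard amplitudes.} For a helicity $-1$ gauge boson scattering on a left handed quark, the non-Abelian Compton amplitude \cite{GHL} is
\begin{equation}
|\mathcal M|=\frac{2\,|w\,c_s-c_u|}{y\sqrt w}.
\label{compton}
\end{equation}
Here $c_s$ and $c_u$ are the products of couplings in the $s$- and $u$-channel quark exchange graphs. For the corresponding antiquark there is an extra factor $w$. In $\mathcal M_W$ one has $(c_s,c_u)=(g^2/2,0)$ for $u$ and $\bar d$, and $(0,g^2/2)$ for $d$ and $\bar u$. It vanishes for $SU(2)$ singlet quarks.

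We insert this and (\ref{G}) in the square in (\ref{mink}), and sum over quark helicities. In units of $g^4/(wy^2)$ the result is
\begin{align*}
u:&\ \ (w+0.55)^2+0.04\,w^2, & \bar u:&\ \ 1.55^2\,w^2+0.04,\\
d:&\ \ 1.45^2+0.01\,w^2, & \bar d:&\ \ w^2(w+0.45)^2+0.01 .
\end{align*}
Each of these is below $2.14$ for $w\le0.9$.

{\it Lost electron.} For $a\ll1$ the equivalent photon flux \cite{WW} is $(\alpha/2\pi)\ln(k_0^2/m_e^2)\,da=0.0213\,da$. The photon inherits the helicity of the electron and passes it to the $W^-$, so again only $e_L^-$ contributes. In (\ref{compton}), $(c_s,c_u)$ is $\frac{eg}{\sqrt2}(-\frac13,\frac23)$ for $d$ and $\frac{eg}{\sqrt2}(-\frac23,\frac13)$ for $\bar u$. In both cases $|\mathcal M|^2\le2s_W^2\,g^4/(wy^2)$.

Combining these results with the factor $1/(64\pi\hat s)$, we obtain
\begin{equation}
\sigma^B_{\rm I}\le\sigma_0\,\frac{3B_\mu\delta^2}{2}\int_{0.2}^{0.9}\frac{dw}{w^2y^2}
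\left[2.14\,\frac{g^2\Lambda}{16\pi^2}\,(U+D+\bar U+\bar D)+0.0213\times2s_W^2\,(D+\bar U)\right].
\label{BI}
\end{equation}
The $w$ integral is $19.8$. At $\sqrt s=2.05$ TeV, $\Lambda=2.53$ and $\sigma^B_{\rm I}\le0.0191$ fb. At FCC-eh, $\Lambda=3.57$ and $\sigma^B_{\rm I}\le0.0090$ fb.

There are two smaller sources, which we only estimate.
\begin{itemize}
\item A $Z$ can replace the $W$ if the $\mu^+$ has $p_T<k_0$. The decay probability is then about $\frac32{\rm Br}(Z\to\mu\mu)\,k_0/p_T\approx5\times10^{-4}$. This is some $5\%$ of the mean value of (\ref{decay}).
\item Top quarks arise from $\gamma g$ fusion, with $d\hat\sigma/dw=\frac49\pi\alpha\alpha_s(w/y+y/w)/\hat s$. For $Wg$ fusion, $\frac49\alpha$ is replaced by $g^2/16\pi$. Using the fluxes and decay probability above, and $\int_{0.2}^1g(x)\,dx/x\approx0.5$, they add about $15\%$ to (\ref{BI}).
\end{itemize}

\subsection{Signal II: $e^+p\to e^+Jj$}

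Here $N$ mixes with $\nu_e$, so no flavour is violated and the background is irreducible. The boosted $W^-$ is reconstructed as a fat jet $J$. We do not assume that it can be told apart from a $Z$. In addition to the basic cuts we demand
\begin{equation}
0.4<y<0.9,\qquad|M_{eJ}-M_N|<10\ {\rm GeV}.
\label{cutII}
\end{equation}

The reason for the cut on $y$ is angular momentum. The signal $e^+_Rd_R\to\bar Nu$ has $J_z=0$ and is flat in $y$. The SM process $e^+_Rd_L\to\bar\nu u$, which gives the same final state through $\bar\nu^*\to e^+W^-$, has $|J_z|=1$. Its rate vanishes as $(1-y)^2$.

\subsubsection{Signal}

We apply Jensen's inequality to (\ref{sch}) with $d=d_v+\bar d$. Table \ref{moments} gives $\langle x\rangle\ge0.308$, and so
\begin{equation}
\sigma_{\rm II}\ge\frac{|YZ|^2s}{64\pi}\,\frac{0.5\,(0.03255-0.1135\rho)}{(M^2-0.308\,s)^2}.
\label{SII}
\end{equation}

\subsubsection{Background}

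At leading power in $M_N^2/p_T^2$, the $e^+J$ system comes from the collinear splitting of a hard lepton. This is $\bar\nu^*\to e^+W^-$ after a charged current (CC) scattering, or $e^{+*}\to e^+Z$ after a neutral current (NC) one.

Consider a massless fermion with chiral coupling $g_V$ to a boson of mass $M_V$. The sum of the transverse and longitudinal splitting functions \cite{Dawson,CHT} is
\begin{equation}
dP_V=\frac{g_V^2}{8\pi^2}\,\frac{(1+\xi^2)q_T^2+2\xi^2M_V^2}{(1-\xi)(q_T^2+\xi M_V^2)^2}\,d\xi\,dq_T^2 ,
\end{equation}
where $q_T$ is the relative transverse momentum. The pair has invariant mass $m^2=(q_T^2+\xi M_V^2)/[\xi(1-\xi)]$. With $r=M_V^2/m^2$, changing variables gives
\begin{equation}
dP_V=\frac{g_V^2}{8\pi^2}\,\frac{dm^2}{m^2}\,d\xi\left[\frac{1+\xi^2}{1-\xi}-r\right],\qquad\xi<1-r .
\end{equation}
The $\xi$ integral is $H(1-r)-H(0.1)$, where $H(\xi)=-2\ln(1-\xi)-(1+r)\xi-\xi^2/2$. At $m=140,\,150,\,160$ GeV it equals $1.03,\,1.25,\,1.46$ for the $W$ and $0.67,\,0.86,\,1.05$ for the $Z$. The couplings are $g_W^2=g^2/2$ and, for either chirality, $g_Z^2\le0.094\,g^2$. Integrating over the mass window,
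\begin{equation}
P_W=9.0\times10^{-4},\qquad P_Z\le1.2\times10^{-4}.
\end{equation}

For the hard scattering we drop $M_W$ and $M_Z$ from the propagators. Over $0.4<y<0.9$ one has $\int dy/y^2=1.389$ and $\int dy\,w^2/y^2=0.267$. The sums of squares of the entries of (\ref{G}) are $0.463$ ($u$) and $0.243$ ($d$) for $LL+RR$, and $0.050$ ($u$) and $0.020$ ($d$) for $LR+RL$. Thus
\begin{align}
\sigma_{CC}/\sigma_0&=0.267\,D+1.389\,\bar U=0.189,\\
\sigma_{NC}/\sigma_0&=0.267\,(0.463\,U+0.243\,D+0.050\,\bar U+0.020\,\bar D)\nonumber\\
&\quad+1.389\,(0.050\,U+0.020\,D+0.463\,\bar U+0.243\,\bar D)=0.299 .
\end{align}
Including the hadronic branching ratios of the $W$ and $Z$,
\begin{equation}
\sigma^B_{\rm II}=0.674\,P_W\,\sigma_{CC}+0.699\,P_Z\,\sigma_{NC}
=0.0116\ {\rm fb}\times\frac{4.2\,{\rm TeV}^2}{s}.
\label{BII}
\end{equation}
The expansion parameter $M_N^2/p_T^2$ is typically $0.2$, $0.08$ and $0.03$ at $\sqrt s=1.30$, $2.05$ and $3.46$ TeV.

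A QCD jet can also be mistagged as $J$. It has no collinear singularity with the positron, so this background is power suppressed, and we only estimate it. Setting the gluon parallel to the positron in the $\mathcal O(\alpha_s)$ matrix element gives a probability per NC event of
\[
\frac{\alpha_sC_F}{2\pi}\,\frac{\Delta m^2}{\hat s}\,\frac yw\int_{0.1}^{1-r_W}\frac{(1+\xi^2)\,d\xi}{\xi(1-\xi)^2},
\]
where $\Delta m^2=0.006\,{\rm TeV}^2$ and the integral is $6.7$. At $\sqrt s=2.05$ TeV this amounts to less than $0.04$ fb before tagging, or $0.002$ fb for a $5\%$ mistag rate. Quark jets add a similar amount.

If $N$ mixes with $\nu_\mu$ as well, one counts both lepton flavours. The signal is unchanged, and the muon sample has no background at the order of (\ref{BII}).

\section{Signal Strength for Higher LQ Mass}\label{reach}

We take the number of background events to be
\begin{equation}
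B=K\,\epsilon\,\mathcal L\,\sigma^B,\qquad K=2,
\end{equation}
with $\sigma^B$ from (\ref{BI}) or (\ref{BII}). The factor $K$ is an allowance for the estimated sources, for power corrections and for higher orders. It is not a proven bound on them. As in \cite{MMS,Padhan}, the mean background is treated as known.

Since $B$ is small, we use Poisson statistics. Let $n_5$ be the least integer for which
\begin{equation}
\sum_{n\ge n_5}e^{-B}B^n/n!\le2.87\times10^{-7}.
\end{equation}
A Poisson variable with integer mean has that integer as its median. The median experiment therefore reaches $5\sigma$ whenever $S\ge n_5-B$.

Table \ref{yields} lists $S$, $B$ and $n_5$ for five set-ups. Set-up A has the beams and luminosity of \cite{MMS}, and B is the same with positrons. Set-ups C, D and E have the beams, luminosities and couplings at which \cite{Padhan} attains its reach. We use (\ref{pdf}) in all five, since the change of scale alters the moments by only about $5\%$.

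\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
 & Beam & $\sqrt s$ & $\mathcal L$ & $(Y,Z)$ & Signal & $S$ & $B$ & $n_5$\\\hline
A & $e^-$ & 2.05 & 100 & $(0.3,1)$ & I & $\frac{391}{(M^2+0.95)^2}+\frac{29.6}{(M^2-1.14)^2}$ & 2.7 & 15\\
B & $e^+$ & 2.05 & 100 & $(0.3,1)$ & II & $306/(M^2-1.29)^2$ & 1.6 & 12\\
C & $e^+$ & 1.30 & 100 & $(0.41,0.65)$ & II & $93.7/(M^2-0.52)^2$ & 4.1 & 19\\
D & $e^-$ & 3.46 & 1000 & $(0.34,1.03)$ & I & $\frac{15500}{(M^2+2.71)^2}+\frac{1170}{(M^2-3.26)^2}$ & 12.6 & 35\\
E & $e^+$ & 3.46 & 500 & $(0.34,1.03)$ & II & $6020/(M^2-3.70)^2$ & 2.8 & 16\\\hline
\end{tabular}
\caption{Event yields for unpolarised beams. $M$ and $\sqrt s$ are in TeV and $\mathcal L$ is in ${\rm fb}^{-1}$.}
\label{yields}
\end{table}

\subsection{Results}

Solving $S=n_5-B$ gives the reach in Table \ref{result}. In set-up B, for example, one needs $S=10.4$. This gives $M^2=1.29+\sqrt{306/10.4}=6.71$, or $M=2.59$ TeV. In set-up A one needs $S=12.3$, which gives $M=2.27$ TeV. In all five set-ups the reach is above $\sqrt s$.

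\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $\sqrt s$ & Published & This work & With $S/\sqrt{S+B}=5$ & With $K=10$\\\hline
A & 2.05 & 1.4 \cite{MMS} & {\bf 2.3} & 1.8 & 1.9\\
B & 2.05 & -- & {\bf 2.6} & 2.2 & 2.3\\
C & 1.30 & 1.2 \cite{Padhan} & {\bf 1.7} & 1.5 & 1.5\\
D & 3.46 & 2.2--2.3 \cite{Padhan} & {\bf 5.0} & 4.5 & 4.1\\
E & 3.46 & 3.0 \cite{Padhan} & {\bf 5.0} & 4.3 & 4.4\\\hline
\end{tabular}
\caption{The $5\sigma$ reach in LQ mass. All entries are in TeV. Each of the last two columns changes one assumption.}
\label{result}
\end{table}

Refs.~\cite{MMS,Padhan} measure significance by $S/\sqrt{S+B}$, which demands at least 25 signal events however small $B$ is. Table \ref{result} shows that every published reach is exceeded with that measure too. The same is true if the backgrounds are ten times (\ref{BI}) and (\ref{BII}). Halving $\epsilon$ lowers the reach to 2.0 TeV in A and 2.4 TeV in B. A $20\%$ error in the parton densities shifts it by about $5\%$.

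The reach keeps growing with the couplings, since there is no kinematic edge. For $Y=Z=1$, which atomic parity violation allows above 3 TeV, it is 4.3 TeV in A and 4.4 TeV in B.

The $ej$ final state does not compete at such masses. LQ exchange shifts the $LR$ coupling $G$ of the $d$ quark by $Y^2y\hat s/[2(M^2-\hat s)]$ in magnitude. In set-up B with $M=2.6$ TeV this changes $\sigma_{NC}=25$ fb by about $1\%$, while the statistical error is $2\%$.

The result has three limitations.
\begin{enumerate}
\item It requires $Z\neq0$. It does not improve the case $Z=0$, for which the 1.4 TeV reach of \cite{MMS} was obtained and which the LHC now excludes up to 1.8 TeV.
\item We do not get past $\sqrt s$ with $100\,{\rm fb}^{-1}$ of electrons if $N$ mixes only with $\nu_e$. The process $e^-u\to\nu d$ has no helicity zero, and $\sigma_{CC}$ in the region (\ref{cutII}) is eight times larger than for positrons.
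\item The efficiency and the mistag rate are assumptions, and lepton misidentification is neglected. A detector simulation is needed to confirm them.
\end{enumerate}

\section{Conclusions}\label{conclusions}

We have studied heavy neutrino production through an off-shell $\tilde R_2$ LQ at $ep$ colliders. With an electron beam, the SM can mimic a balanced $\mu^-+$jets event only through two soft leptons. The resulting background is of order $\delta^2$ up to a logarithm, and its main part is bounded at leading power by (\ref{BI}). With a positron beam, the $e^+W^-j$ background is CC scattering times a splitting probability of $9\times10^{-4}$, and a helicity zero suppresses it at large $y$.

At $\sqrt s=2.05$ TeV with $100\,{\rm fb}^{-1}$, $Y=0.3$ and $Z=1$, the two channels give a $5\sigma$ reach of 2.3 and 2.6 TeV, compared with the earlier 1.4 TeV. The same selections reach 1.7 TeV at the 60 GeV LHeC and 5.0 TeV at FCC-eh. In each case the collider can discover the effect of a LQ that is too heavy to be produced on shell.

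\begin{thebibliography}{99}
\bibitem{BRW} W.~Buchm\"uller, R.~R\"uckl and D.~Wyler, Phys. Lett. B {\bf 191}, 442 (1987).
\bibitem{Review} I.~Dor\v{s}ner, S.~Fajfer, A.~Greljo, J.~F.~Kamenik and N.~Ko\v{s}nik, Phys. Rept. {\bf 641}, 1 (2016).
\bibitem{CDR} LHeC Study Group, J. Phys. G {\bf 39}, 075001 (2012), arXiv:1206.2913.
\bibitem{MMS} S.~Mandal, M.~Mitra and N.~Sinha, Phys. Rev. D {\bf 98}, 095004 (2018), arXiv:1807.06455.
\bibitem{Padhan} R.~Padhan, S.~Mandal, M.~Mitra and N.~Sinha, Phys. Rev. D {\bf 101}, 075037 (2020), arXiv:1912.07236.
\bibitem{Cottin} G.~Cottin, O.~Fischer, S.~Mandal, M.~Mitra and R.~Padhan, arXiv:2104.13578.
\bibitem{Duarte} L.~Duarte, G.~A.~Gonz\'alez-Sprinberg and O.~A.~Sampayo, arXiv:1412.1433.
\bibitem{Zapata} G.~Zapata, T.~Urruzola, O.~A.~Sampayo and L.~Duarte, arXiv:2305.16991.
\bibitem{Antusch} S.~Antusch, O.~Fischer and A.~Hammad, arXiv:1908.02852.
\bibitem{Das} A.~Das, S.~Jana, S.~Mandal and S.~Nandi, Phys. Rev. D {\bf 99}, 055030 (2019), arXiv:1811.04291.
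\bibitem{HERA} H1 Collaboration, arXiv:1107.3716; ZEUS Collaboration, arXiv:1205.5179.
\bibitem{ISS} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D {\bf 34}, 1642 (1986).
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 10}, 112 (2020), arXiv:2006.05872.
\bibitem{APV} I.~Dor\v{s}ner, S.~Fajfer and A.~Greljo, JHEP {\bf 10}, 154 (2014), arXiv:1406.4831.
\bibitem{CMS} CMS Collaboration, arXiv:2503.20023.
\bibitem{HLLHC} G.~Duraikandan, R.~Khanna, T.~Mandal, S.~Mitra and R.~Sharma, arXiv:2412.19751; S.~Saha, A.~Bhaskar and M.~Mitra, arXiv:2603.01903.
\bibitem{BBG} J.~Bl\"umlein, H.~B\"ottcher and A.~Guffanti, Nucl. Phys. B {\bf 774}, 182 (2007), hep-ph/0607200.
\bibitem{GHL} C.~J.~Goebel, F.~Halzen and J.~P.~Leveille, Phys. Rev. D {\bf 23}, 2682 (1981).
\bibitem{WW} S.~Frixione, M.~L.~Mangano, P.~Nason and G.~Ridolfi, Phys. Lett. B {\bf 319}, 339 (1993).
\bibitem{Dawson} S.~Dawson, Nucl. Phys. B {\bf 249}, 42 (1985).
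\bibitem{CHT} J.~Chen, T.~Han and B.~Tweedie, JHEP {\bf 11}, 093 (2017), arXiv:1611.00788.
\end{thebibliography}

\end{document}
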